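\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\caa}{{\mathcal A}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\tn}{{\rm T}_n}
\newcommand{\tnv}{{\rm T}_{n,v}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\Card}{{\rm Card}\,}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}

\title[Cost functionals of uniform binary trees]{A short proof of the
  invariance principle for cost functionals of uniform binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Delmas, Dhersin and Sciauveau proved that, when uniform full binary
  trees are sampled from a Brownian excursion, their additive
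  functionals in the global regime converge almost surely,
  simultaneously for all toll functions. We give a short proof of this
  theorem at full strength. Once weighted by the branch lengths, the
  functional is an integral against a measure that does not depend on
  the size of the tree, and dominated convergence applies. A Chernoff
  bound then removes the weights. The only result on random trees that
  we use is Aldous' formula for the law of the branch lengths.
\end{abstract}

\maketitle

\section{Introduction}

The cost of a divide-and-conquer algorithm is a sum, over the nodes of a
tree, of a toll that depends on the size of the sub-tree above the node.
Several balance indices used in phylogenetics have the same form. This
note is about the almost sure behavior of such sums for large uniform
binary trees.

\subsection{The measure associated with a tree}

Let $\bt$ be a finite rooted tree with $|\bt|$ nodes, and let $\bt_v$ be
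the sub-tree formed by the node $v$ and its descendants. Following
Delmas, Dhersin and Sciauveau \cite{dds}, we record the sub-tree sizes
in the measure $\caa_\bt$ on $[0,1]$ given by:
\[
\caa_\bt(f)=\sum_{v\in \bt} |\bt_v|\, f\left(\frac{|\bt_v|}{|\bt|}\right).
\]
For instance, the total path length of $\bt$ is $\caa_\bt(1)-|\bt|$, and
the cost associated with a power toll is
$\sum_{v\in\bt}|\bt_v|^\beta=|\bt|^{\beta-1}\caa_\bt(x^{\beta-1})$.

\subsection{The invariance principle in the Catalan model}

Let $\tn$ be uniform among the full binary ordered trees with $n$
internal nodes. Fill and Kapur \cite{fk} obtained the limit law of the
cost with a power toll by the method of moments. In the ``global''
regime $\beta>1/2$, the right normalization is $|\tn|^{\beta+1/2}$.

All the trees $\tn$ can be sampled from a single Brownian excursion, see
Aldous \cite{a} and Le Gall \cite{lg93}. The main theorem of \cite{dds},
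restated as Theorem~\ref{theo:main} below, says that in this coupling
$|\tn|^{-3/2}\caa_{\tn}(f)$ converges a.s.\ to an explicit functional of
the excursion. The convergence is simultaneous for all $f$ continuous on
$(0,1]$ that blow up at $0$ more slowly than $x^{-a}$ for some $a<1/2$.

The proof in \cite{dds} goes through four intermediate random measures
and estimates each error in $L^1$ or $L^2$. These estimates rest on the
moment bounds of \cite{fk}, on inequalities for binomial variables, and
on the first moment of the limit, which is computed from Bismut's
decomposition. They give the a.s.\ convergence along a sub-sequence, and
a monotonicity argument fills the gaps.

\begin{rem}
  Abraham, Delmas and Nassif \cite{adn} and Fill and Janson \cite{fj}
  later treated general conditioned Galton-Watson trees. Their limit
  theorems hold in distribution. For $f$ continuous on $[0,1]$, one
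  could try to reach the a.s.\ statement by combining the continuity
  theorem of \cite{adn} with the a.s.\ Gromov-Hausdorff-Prokhorov
  convergence of Curien and Haas \cite{ch}. This route calls on two
  substantial results, and it does not give the a.s.\ control of the
  small sub-trees that is needed when $f$ is unbounded.
\end{rem}

\subsection{The method}

We keep a single intermediate measure $\tilde A_n$, in which each node
is weighted by the length of the branch below it. The proof has two
parts.
\begin{itemize}
\item The joint density of the rescaled branch lengths is at most a
  constant times that of independent exponential variables. A Chernoff
  bound then shows that the weights can be ignored. The error is
  measured against the functional itself, so no moment of the functional
  is needed.
\item The weighted functional is an integral, against a fixed measure,
  of a function of an empirical frequency. These frequencies converge by
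  the law of large numbers, and their supremum over $n$ provides a
  dominating function. This deals at once with the singularity of $f$
  and with the finiteness of the limit.
\end{itemize}
Both parts apply directly to the whole sequence.

\begin{rem}
  The idea of inserting the branch lengths comes from \cite{dds}: up to
  a factor tending to $1$, $\tilde A_n$ is the measure $A_{2,n}$ used
  there. So does the final passage from powers to general functions.
  Exponential concentration of branch lengths is used to compare
  discrete and continuous distances in \cite[Theorem~5]{ch}, and also by
  Ross and Wen \cite{rw}. The limit is written as an integral against
  the length measure of the tree in \cite{adn}. Dominating averages by
  their maximal function is a classical device, see Wiener \cite{w}. The
  simplification comes from the two bounds in Lemmas~\ref{lem:exp}
  and~\ref{lem:max}, and from the way they are used.
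\end{rem}

\subsection{Organization of the paper}

Section~\ref{sec:not} describes the coupling and states the two
classical results we rely on. The theorem is stated in
Section~\ref{sec:main}. Four lemmas are proved in Section~\ref{sec:lem}
and combined in Section~\ref{sec:proof}. No result of \cite{dds} is
used. We do not revisit the other results of that paper, on fluctuations
and on simply generated trees.

\section{Notations and two classical results}
\label{sec:not}

\subsection{The Brownian excursion}

Fix $\alpha>0$ and set $e=\sqrt{2/\alpha}\,B$, where $B$ is the
normalized Brownian excursion on $[0,1]$. We write $m(s,t)$ for the
minimum of $e$ between $s$ and $t$, and $D=\{(s,r);\ 0<r<e(s)\}$ for the
region under the graph of $e$. For $(s,r)\in D$, the interval
\[
I_{r,s}=\{t\in[0,1];\ m(s,t)\geq r\}
\]
is the connected component of $\{e\geq r\}$ containing $s$. Its length
$\sigma_{r,s}$ is positive, as $e$ is continuous. The limit in the
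theorem is the measure $\Phi_e$ defined by:
\[
\Phi_e(f)=\int_0^1 ds\int_0^{e(s)}dr\, f(\sigma_{r,s}).
\]

\subsection{The binary tree sampled from the excursion}
\label{sec:tn}

Let $(U_k,k\geq 1)$ be independent uniform variables on $[0,1]$,
independent of $e$, and let $n\in\N$. The nodes of $\tn$ are subsets of
the sample $\{U_1,\ldots,U_{n+1}\}$, which we call blocks. The root is
the whole sample. A block $v$ with smallest point $s$ and largest point
$t$ has height $H_v=m(s,t)$. If $s=t$, then $v$ is a leaf. Otherwise,
the minimum of $e$ on $[s,t]$ is a.s.\ reached at a unique time, which
is not a sample point, and this time cuts $v$ into its left and right
children.

The length $h_{n,v}$ of the branch below $v$ is $H_v$ minus the height
of the parent of $v$; for the root, $h_{n,v}=H_v$. The total length is
$L_n=\sum_{v\in\tn}h_{n,v}$. This is the marked tree of
\cite[Section~2.4]{dds}. Two facts are clear from the construction:
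$m(U_i,U_j)$ is the height of the smallest block containing $U_i$ and
$U_j$, and the sub-tree $\tnv$ above a block $v$ with $k$ points has
$2k-1$ nodes. Throughout the paper, we write:
\[
p=|\tn|=2n+1.
\]

The first classical result is due to Aldous \cite{a}. See Le Gall
\cite[Theorem~2.11]{lg05} for $\alpha=2$; the general case follows by
scaling. The tree $\tn$ is uniform among the full binary ordered trees
with $n$ internal nodes and, conditionally on $\tn$, the vector
$(h_{n,v},v\in\tn)$ has the following density on $(0,+\infty)^p$:
\begin{equation}
\label{eq:aldous}
2\,\frac{(2n)!}{n!}\,\alpha^{n+1}\,L\,\expp{-\alpha L^2},
\quad\text{where $L$ is the sum of the coordinates.}
\end{equation}

\subsection{The maximal inequality}

Let $(\eta_k,k\geq1)$ be independent Bernoulli variables with parameter
$q$. Their successive averages form a reverse martingale, so Doob's
inequality gives, for $y>0$:
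\begin{equation}
\label{eq:doob}
\P\left(\sup_{k\geq1}\frac{\eta_1+\cdots+\eta_k}{k}>y\right)\leq\frac{q}{y}\cdot
\end{equation}

\section{Main result}
\label{sec:main}

We set $A_n=|\tn|^{-3/2}\caa_{\tn}$. With $x_{n,v}=|\tnv|/p$, this
reads:
\[
A_n(f)=\frac{1}{\sqrt p}\sum_{v\in\tn}x_{n,v}\,f(x_{n,v}).
\]

\begin{theo}[{\cite[Theorem~3.1]{dds}}]
\label{theo:main}
Almost surely, the following holds for every function
$f:[0,1]\to\R$ that is continuous on $(0,1]$ and satisfies
$\lim_{x\to0+}x^af(x)=0$ for some $a\in[0,1/2)$:
\[
\lim_{n\to+\infty}A_n(f)=\sqrt{2\alpha}\,\Phi_e(f).
\]
\end{theo}

The value $f(0)$ plays no role, since neither $A_n$ nor $\Phi_e$ charges
$0$. The proof also shows that the limit is finite.

\section{Preliminary lemmas}
\label{sec:lem}

We introduce the rescaled branch lengths
$\xi_{n,v}=\sqrt{2\alpha p}\;h_{n,v}$ and the weighted measure:
\begin{equation}
\label{eq:tA}
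\tilde A_n(f)=\frac{1}{\sqrt p}\sum_{v\in\tn}\xi_{n,v}\,x_{n,v}\,f(x_{n,v})
=\sqrt{2\alpha}\sum_{v\in\tn}h_{n,v}\,x_{n,v}\,f(x_{n,v}).
\end{equation}

\subsection{Removing the weights}

\begin{lem}
\label{lem:exp}
There is a finite constant $K$ such that, for all $n$, the conditional
density of $(\xi_{n,v},v\in\tn)$ given $\tn$ is at most $K$ times the
density of $p$ independent exponential variables with mean $1$. In
particular, $\E[L_n]\leq K\sqrt{p/(2\alpha)}$.
\end{lem}

\begin{proof}
Let $S$ be the sum of the coordinates and $u=S/p$. By
\eqref{eq:aldous}, the conditional density is:
\[
\frac{(2n)!}{n!\,(2p)^n}\;u\,\expp{-S^2/(2p)}
=c_n\;u\,\expp{-p(u-1)^2/2}\;\expp{-S},
\quad\text{with}\quad
c_n=\frac{(2n)!\,\expp{p/2}}{n!\,(2p)^n}\cdot
\]
The last factor $\expp{-S}$ is the density of the exponential variables.
Stirling's formula gives $c_n\to\sqrt2$. Since $u\leq\expp{u-1}$ and
$p\geq1$, we have $u\,\expp{-p(u-1)^2/2}\leq\expp{1/2}$. So we can take
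$K=\expp{1/2}\sup_nc_n$. Finally,
$\sqrt{2\alpha p}\;\E[L_n]=\E[\sum_v\xi_{n,v}]\leq Kp$.
\end{proof}

\begin{lem}
\label{lem:chernoff}
Let $f$ satisfy $0\leq xf(x)\leq1$ on $(0,1]$. Then a.s., for all $n$
large enough:
\[
|\tilde A_n(f)-A_n(f)|\leq p^{-1/4}\,\big(A_n(f)+2\log p\big).
\]
\end{lem}

\begin{proof}
If $\xi$ is exponential with mean $1$ and $|z|\leq1/2$, then:
\[
\E\big[\expp{z(\xi-1)}\big]=\frac{\expp{-z}}{1-z}
=\exp\Big(\sum_{k\geq2}\frac{z^k}{k}\Big)\leq\expp{z^2}.
\]
Take $n\geq8$ and set $z_v=p^{-1/4}x_{n,v}f(x_{n,v})$. These numbers
depend only on $\tn$, lie in $[0,1/2]$, and satisfy
$\sum_vz_v^2\leq A_n(f)$. Therefore:
\[
Y_n^\pm:=\pm\,p^{1/4}\big(\tilde A_n(f)-A_n(f)\big)-A_n(f)
\leq\sum_{v\in\tn}\big(\pm z_v(\xi_{n,v}-1)-z_v^2\big).
\]
Conditioning on $\tn$ and using Lemma~\ref{lem:exp}, we get
$\E[\exp(Y_n^\pm)]\leq K$. Hence $\P(Y_n^\pm>2\log p)\leq Kp^{-2}$, and
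the Borel-Cantelli lemma concludes.
\end{proof}

\subsection{The weighted functional as an integral}

We equip $D$ with the $\sigma$-finite measure
$\lambda(ds,dr)=ds\,dr/\sigma_{r,s}$, which depends only on $e$. It
plays the role of the length measure of the tree coded by $e$. On $D$,
we consider the functions $\sigma:(s,r)\mapsto\sigma_{r,s}$ and:
\[
N_n(s,r)=\Card\{k\leq n+1;\ U_k\in I_{r,s}\},\qquad
X_n=\frac{\max(2N_n-1,0)}{2n+1},\qquad
M=\sup_{n\geq0}\frac{N_n}{n+1}\cdot
\]
Since $N_n\leq n+1$, we have $0\leq X_n\leq N_n/(n+1)\leq M\leq1$.

\begin{lem}
\label{lem:int}
Almost surely, for all $n$ and all $g:[0,1]\to\R_+$ with $g(0)=0$:
\[
\int_Dg(X_n)\,d\lambda=\sum_{v\in\tn}h_{n,v}\,g(x_{n,v}).
\]
In particular, $\lambda(N_n\geq1)=L_n$.
\end{lem}

\begin{proof}
Fix a level $r>0$ which is not the height of a node of $\tn$, and such
that $\{e=r\}$ has zero Lebesgue measure. This excludes only countably
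many levels. Say that $v\in\tn$ crosses $r$ if $H_v-h_{n,v}<r<H_v$. The
blocks crossing $r$ are pairwise disjoint.

Recall that $m(U_i,U_j)$ is the height of the smallest block containing
$U_i$ and $U_j$, including when $i=j$. Thus $m(U_i,U_j)\geq r$ if and
only if $U_i$ and $U_j$ lie in a common block crossing $r$. In other
words, the blocks crossing $r$ are exactly the non-empty intersections
of the sample with the components of $\{e\geq r\}$.

The component containing such a block $v$ has positive length, because
$e>r$ at the points of $v$. It therefore has mass $1$ for
$ds/\sigma_{r,s}$, and $X_n=x_{n,v}$ on it. On the other components,
$X_n=0$. This gives:
\[
\int_{\{s;\ e(s)>r\}}g(X_n(s,r))\,\frac{ds}{\sigma_{r,s}}
=\sum_{v\in\tn}g(x_{n,v})\,\ind_{\{H_v-h_{n,v}<r<H_v\}}.
\]
Now integrate over $r$. For the last assertion, take $g=\ind_{(0,1]}$.
\end{proof}

\begin{lem}
\label{lem:max}
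There is a finite constant $C$ such that $\E[\lambda(M>y)]\leq Cy^{-1/2}$
for all $y\in(0,1)$. Consequently, $\int_DM^\beta\,d\lambda$ is a.s.\
finite for every $\beta>1/2$.
\end{lem}

\begin{proof}
Let $n=\lfloor1/y\rfloor$, so that $n+1\geq1/y$ and $p\leq3/y$. Given
$e$ and a point $(s,r)\in D$, the indicators $\ind_{\{U_k\in I_{r,s}\}}$
are independent Bernoulli variables with parameter
$\sigma=\sigma_{r,s}$. By \eqref{eq:doob}, we have at this point:
\begin{align*}
\P(M>y\,|\,e)\leq\min(1,\sigma/y)
&\leq2\big(1-\expp{-\sigma/y}\big)\\
&\leq2\big(1-(1-\sigma)^{n+1}\big)=2\,\P(N_n\geq1\,|\,e).
\end{align*}
We integrate against $\lambda$ and take the expectation. Fubini's
theorem and Lemmas~\ref{lem:int} and~\ref{lem:exp} give:
\[
\E[\lambda(M>y)]\leq2\,\E[\lambda(N_n\geq1)]=2\,\E[L_n]
\leq K\sqrt{6/\alpha}\;y^{-1/2}.
\]
As $M\leq1$, we deduce that
$\E\big[\int_DM^\beta\,d\lambda\big]
=\int_0^1\beta y^{\beta-1}\,\E[\lambda(M>y)]\,dy$ is finite for
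$\beta>1/2$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}
\label{sec:proof}

\subsection*{1st step: power functions}
Fix $\beta>1/2$. By the Glivenko-Cantelli theorem, a.s.\ the empirical
frequency of every interval converges to its length. So a.s.\
$X_n\to\sigma$ everywhere on $D$. Moreover $X_n^\beta\leq M^\beta$,
which is a.s.\ $\lambda$-integrable by Lemma~\ref{lem:max}. Using
\eqref{eq:tA}, Lemma~\ref{lem:int} and dominated convergence, we obtain
that a.s.:
\[
\tilde A_n(x^{\beta-1})=\sqrt{2\alpha}\int_DX_n^\beta\,d\lambda
\;\xrightarrow[n\to+\infty]{}\;
\sqrt{2\alpha}\int_D\sigma^\beta\,d\lambda
=\sqrt{2\alpha}\,\Phi_e(x^{\beta-1})<+\infty.
\]
Lemma~\ref{lem:chernoff} says that a.s.\
$\tilde A_n(x^{\beta-1})=(1+o(1))\,A_n(x^{\beta-1})+o(1)$. Thus a.s.:
\begin{equation}
\label{eq:power}
\lim_{n\to+\infty}A_n(x^{\beta-1})=\sqrt{2\alpha}\,\Phi_e(x^{\beta-1})<+\infty.
\end{equation}

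\subsection*{2nd step: all functions at once}
We work on the event of probability $1$ on which \eqref{eq:power} holds
for all rational $\beta>1/2$. Let $f$ and $a$ be as in the theorem, and
choose a rational $\beta\in(1/2,1-a]$. The function $x^{1-\beta}f$
extends continuously to $[0,1]$. So, for $\varepsilon>0$, Weierstrass'
theorem provides a polynomial $P$ such that:
\[
|f-x^{\beta-1}P|\leq\varepsilon\,x^{\beta-1}\quad\text{on }(0,1].
\]
By \eqref{eq:power} for the exponents $\beta,\beta+1,\ldots$, the
sequence $A_n(x^{\beta-1}P)$ converges to
$\sqrt{2\alpha}\,\Phi_e(x^{\beta-1}P)$. Since $A_n$ and $\Phi_e$ are
non-negative measures on $(0,1]$, it follows that:
\[
\limsup_{n\to+\infty}\big|A_n(f)-\sqrt{2\alpha}\,\Phi_e(f)\big|
\leq2\varepsilon\sqrt{2\alpha}\,\Phi_e(x^{\beta-1}).
\]
Letting $\varepsilon$ go to $0$ proves the theorem. \qed

\begin{rem}
  For a fixed function, the first step gives slightly more. Let $f$ be
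  continuous on $(0,1]$ with $x|f(x)|\leq G(x)$, where $G$ is continuous
  and increasing on $[0,1]$ and $\int_0^1G(y)\,y^{-3/2}\,dy<+\infty$.
  Then $G(0)=0$, and Lemma~\ref{lem:max} yields:
  \[
  \E\Big[\int_DG(M)\,d\lambda\Big]\leq C\int_0^1y^{-1/2}\,dG(y)<+\infty.
  \]
  So the first step applies to the positive and negative parts of
  $f/G(1)$, with a multiple of $G(M)$ as the dominating function. Hence
  $A_n(f)\to\sqrt{2\alpha}\,\Phi_e(f)$ a.s. An example not covered by
  Theorem~\ref{theo:main} is $f(x)=x^{-1/2}(\log(2/x))^{-2}$. See
  \cite{adn} for integral tests in the setting of convergence in
  distribution.
\end{rem}

\end{document}
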